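# The optimal complexity of nonconvex nonsmooth optimization with affine coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Lin, Ma and Zhang showed that proximal ADMM finds an $\epsilon$-KKT point of an affinely coupled nonconvex problem in $O(\epsilon^{-2})$ iterations, provided the last block is smooth and its constraint matrix is surjective. We determine the oracle complexity without this condition. With bounded multipliers, it is $\Theta(\epsilon^{-5/2})$ for convex nonsmooth terms and $\Theta(\epsilon^{-3})$ for nonconvex ones. Without a multiplier bound, the rates are $\Theta(\epsilon^{-3})$ and $\Theta(\epsilon^{-4})$. The lower bounds hold for all randomized algorithms, even when proximal subproblems are solved to global optimality in arbitrary metrics. They already hold for two blocks coupled by $x_1=x_2$. In all four cases a quadratic penalty method is optimal up to a constant factor.

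## 1. Introduction

Consider

$$
\min\ F(x):=f(x_1,\dots,x_N)+\sum_{i=1}^N r_i(x_i)\quad\text{subject to}\quad Ax=\sum_{i=1}^N A_ix_i=b, \tag{P}
$$

where $f$ is smooth and possibly nonconvex, and each $r_i$ is nonsmooth with an available proximal map.

Jiang, Lin, Ma and Zhang [1] proved an $O(\epsilon^{-2})$ bound when $r_N=0$ and $A_N$ has full row rank. Without this *last-block condition*, they obtained $O(\epsilon^{-4})$ under an assumption that bounds the multipliers, and $O(\epsilon^{-6})$ otherwise. Much later work has sought to reduce this loss; see [8] for a recent account of ADMM variants. The table gives the best known exponents, whose precise hypotheses vary between papers.

| Terms $r_i$ | Multiplier bound | Known upper bound | Known lower bound | **This paper** |
|---|---|---|---|---|
| convex | yes | $\epsilon^{-5/2}$ [5]; up to logarithms [3, 4] | $\epsilon^{-2}$ | $\Theta(\epsilon^{-5/2})$ |
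| convex | no | $\epsilon^{-3}$ [2] | $\epsilon^{-2}$ | $\Theta(\epsilon^{-3})$ |
| nonconvex | yes | $\epsilon^{-3}$ [6, 7] | $\epsilon^{-2}$ | $\Theta(\epsilon^{-3})$ |
| nonconvex | no | $\epsilon^{-4}$ [6] | $\epsilon^{-2}$ | $\Theta(\epsilon^{-4})$ |

The rate $\epsilon^{-2}$ is attainable under additional structure, such as box constraints [9].

The lower bound $\epsilon^{-2}$ is inherited from unconstrained smooth minimization [10]. Liu, Lin and Xu [11] multiplied it by a condition number of the constraint data, for a class of first-order methods. This gives no larger exponent when $A$ is well conditioned. Larger lower bounds are known for a particular family of augmented Lagrangian methods [5]. Pan, Zheng and Li [12] recently proved $\Omega(\epsilon^{-5/2})$ for game stationarity in smooth nonconvex–concave minimax problems. Their theorem concerns deterministic gradient methods for general saddle functions, rather than a known affine constraint with exact block minimization.

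**What is new.** We prove all four lower bounds in the last column, with explicit dependence on the parameters and on separate stationarity and feasibility tolerances. The matching upper bounds are essentially known. We include short proofs so that both sides refer to the same problem class.

We use several established devices: chains along hidden random directions [10, 13], splitting odd and even links between two functions [13], and inserting long paths between nonconvex links [14]. Two further obstacles arise here. A global proximal step on a nonconvex function can jump to the end of a chain. Also, the permitted infeasibility can create approximate KKT points in the middle of a chain. Our constructions rule out both.

## 2. Model and results

Norms are Euclidean unless marked otherwise. For $L,\Delta>0$ and $G\in(0,\infty]$, let $\mathcal P(L,G,\Delta)$ consist of the instances of (P), in any dimension, with the following properties.

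1. $\nabla f$ is $L$-Lipschitz, and each $r_i$ is proper, lower semicontinuous and bounded below.
2. $\|A\|\le1$, and a point $x^0$ is given with $Ax^0=b$ and $F(x^0)-\inf F\le\Delta$. The infimum is over all $x$.
3. If $G<\infty$, then $A$ has full row rank and $F$ is $G\sigma_{\min}(A)$-Lipschitz.

Property 3 bounds all Lagrange multipliers by $G$. When $G=\infty$, the $r_i$ may include set constraints. Let $\mathcal P_{\rm cvx}(L,G,\Delta)$ be the subclass in which every $r_i$ is convex.

A point $x$ is **$(\epsilon,\delta)$-KKT** if, for some $\lambda$,

$$
\operatorname{dist}\Big(A^\top\lambda,\ \nabla f(x)+\prod_i\partial r_i(x_i)\Big)\le\epsilon,\qquad \|Ax-b\|\le\delta .
$$

As in [1], $\partial$ is the limiting subdifferential. Our lower bounds hold even with the larger Clarke subdifferential, and even if the tolerance $\epsilon$ is allowed separately in each block.

An algorithm knows $A,b,x^0$ and the class parameters. It may use unlimited computation and randomness, and it may make three kinds of query.

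- **(O1)** Given $x$, obtain $f(x)$, $\nabla f(x)$ and all values $r_i(x_i)$.
- **(O2)** Given $i$ and any proper closed strongly convex function $q$, obtain a global minimizer of $r_i+q$.
- **(O3)** Given $i$, the other blocks $x_{-i}$, and such a $q$ with modulus greater than $L$, obtain a global minimizer of $f(\cdot,x_{-i})+r_i+q$.

If there are several minimizers, the oracle may return any of them. The model includes proximal steps of every step size and in every metric. It includes ADMM block updates whenever $f$ is absent, linearized, or convexified by the quadratic terms.

We say that a class **requires more than $t$ queries** if every randomized algorithm making at most $t$ queries outputs an $(\epsilon,\delta)$-KKT point with probability at most $1/10$, for some instance and valid oracle.

Throughout, $c,C>0$ are absolute constants, and

$$
\Gamma=\min\{G,\Delta/\delta\},\qquad \rho=\Gamma/\delta .
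$$

**Theorem 1 (nonconvex terms).** If $\epsilon\log^{5/2}(2+\rho\Delta/\epsilon^2)\le c\Gamma$, then $\mathcal P(L,G,\Delta)$ requires more than

$$
c\,\frac{\rho\Delta}{\epsilon^2}=c\min\Big\{\frac{G\Delta}{\delta\epsilon^2},\ \frac{\Delta^2}{\delta^2\epsilon^2}\Big\}
$$

queries. This holds with $N=2$, the constraint $x_1=x_2$, $f=0$, and $r_2$ convex.

**Theorem 2 (convex terms).** If $\rho\ge CL$ and $\epsilon^2\le cL\Gamma\delta$, then $\mathcal P_{\rm cvx}(L,G,\Delta)$ requires more than

$$
c\sqrt{\frac{\rho}{L}}\ \frac{\min\{L\Delta,G^2\}}{\epsilon^2}
$$

queries. This holds with $N=2$, the constraint $x_1=x_2$, and $f$ depending only on $x_1$.

**Theorem 3 (upper bounds).** Let $\rho\ge L$. On $\mathcal P(L,G,\Delta)$, a deterministic quadratic penalty method finds an $(\epsilon,\delta)$-KKT point in $O(1+\rho\Delta/\epsilon^2)$ iterations. If every $r_i+\frac L2\|\cdot\|^2$ is convex, then

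$$
O\Big(\sqrt{\rho/L}\,\big(L\Delta/\epsilon^2+\log(2\rho/L)\big)\Big)
$$

iterations suffice. Each iteration makes at most $N+1$ queries.

Fixing $N\ge2$, $L$, $G$ and $\Delta$, and letting $\delta=\epsilon\to0$, gives the last column of the table. The exponent $5/2$ is also optimal under the compactness and Slater assumptions used in [3, 4].

**Corollary 4.** Fix finite $L,G,\Delta$ and let $\delta=\epsilon\to0$. There is a ball $X$ centered at $0$, of radius independent of $\epsilon$, such that the $\Omega(\epsilon^{-5/2})$ bound persists after adding the constraints $x_1,x_2\in X$. It also persists if stationarity is measured in each block by the variational inequality criterion of [1]: for some $\lambda$ and $g_i\in\partial r_i(x_i)$,

$$
\langle\nabla_if(x)+g_i-A_i^\top\lambda,\ x_i'-x_i\rangle\ge-\epsilon\qquad\text{for all }x_i'\in X .
$$

## 3. Common framework

### Normalization

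All hard instances have $A=[I,-I]/\sqrt2$, $b=0$, $x^0=0$ and $f=f(x_1)$. Thus $\|A\|=\sigma_{\min}(A)=1$.

We construct them in normalized units, with a feasibility parameter $\tau$. Call $(x_1,x_2)$ **critical** if there are Clarke subgradients $g_i$ of $r_i$ at $x_i$ with

$$
\|x_1-x_2\|\le2\tau,\qquad \|\nabla f(x_1)+g_1+g_2\|\le\tfrac1{10}. \tag{1}
$$

At the end we replace each function $h$ by $\mu\omega\,h(\cdot/\omega)$, where

$$
\mu=20\epsilon,\qquad \omega\tau=\delta. \tag{2}
$$

This multiplies Lipschitz constants by $\mu$, gradient Lipschitz constants by $\mu/\omega$, and objective gaps by $\mu\omega$. It maps queries to queries. Adding the two block stationarity conditions cancels $\lambda$, so every $(\epsilon,\delta)$-KKT point of the rescaled instance corresponds to a critical pair.

### Hidden directions

Split the coordinates of $\mathbb R^{Mm}$ into $M$ groups of size $m$. Let $u_j$ be supported on group $j$, with independent uniform entries $\pm m^{-1/2}$. The columns of $U=[u_1,\dots,u_M]$ are independent and orthonormal.

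Given $\eta>0$, call a vector $y$ **$k$-generic** if

$$
|\langle u_j,y\rangle|\le\eta\|y\|\qquad\text{for all }j>k.
$$

By Hoeffding's inequality, a vector determined by $u_1,\dots,u_k$ is $k$-generic with conditional probability at least $1-\zeta$, where $\zeta=2Me^{-m\eta^2/2}$.

Each instance will have truncations of levels $j=1,\dots,M$. Level $j$ depends only on $u_1,\dots,u_j$, and level $M$ is the instance itself. For each query $Q$, fix an answer $\operatorname{ans}_j(Q)$ that is correct for level $j$ and depends only on $Q,u_1,\dots,u_j$.

**Lemma 5.** Suppose the following hold, with $\eta$ independent of $m$.

- **(H1)** For each $0\le k\le M-4$ and each fixed $Q$, conditionally on $u_1,\dots,u_k$, with probability at least $1-4\zeta$ some $\operatorname{ans}_j(Q)$ with $j\le k+3$ is correct for the full instance.
- **(H2)** If $(x_1,x_2)$ is critical, then $x_1$ is not $(M-1)$-generic.

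Let $m$ be sufficiently large. Then every randomized algorithm making at most $(M-1)/3$ queries outputs a critical pair with probability at most $1/10$, for some $U$ and valid oracle.

*Proof.* Let the oracle return $\operatorname{ans}_j(Q)$ for the least $j$ for which this answer is correct. Fix a deterministic algorithm, which we may assume makes exactly $t=\lfloor(M-1)/3\rfloor$ queries.

Consider a sequence $(j_1,\dots,j_s)$ with $0\le s\le t$ and $1\le j_l\le3l$. Simulate the algorithm, answering its $l$-th query at level $j_l$. Its next query, or its output if $s=t$, depends only on $u_1,\dots,u_{3s}$.

For $s<t$, call the sequence bad if that query has no correct answer of level at most $3s+3$. For $s=t$, call it bad if the output $x_1$ is not $(M-1)$-generic. Each sequence is bad with probability at most $4\zeta$, and there are at most $M^M$ sequences.

If none is bad, the actual run follows one of these sequences and fails by (H2). Choose $m$ so that $4M^M\zeta\le1/10$, and average over the algorithm's random seed. ∎

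## 4. Nonconvex terms: proof of Theorem 1

### 4.1 Construction

Take a perfect binary tree of height $K\ge2$, with $M=2^{K+1}-1$ nodes. Number the nodes in post-order: left subtree, right subtree, root. Let $h_j$ be the height of node $j$, with leaves at height $0$. The subtree of $j$ is an interval of $2^{h_j+1}-1$ integers ending at $j$. Put

$$
S(i)=\{j:\ j<i\le\operatorname{parent}(j)\}.
$$

The following facts follow directly from the numbering.

- **(T1)** The subtrees of the nodes of $S(i)$ partition $\{1,\dots,i-1\}$. If $i>1$, then $i-1\in S(i)$.
- **(T2)** $S(i+1)\subseteq S(i)\cup\{i\}$.
- **(T3)** If $j\in S(i)$ and $i'$ is the first node of its subtree, then $S(i')=\{j'\in S(i):j'<j\}$.
- **(T4)** Distinct nodes of height $h$ are at least $2^{h+1}-1$ apart, and $j\in S(i)$ implies $i-j\le2^{h_j+1}$. Hence $S(i)$ has at most two nodes of each height.

Fix $\gamma\ge48(K+1)^{5/2}$ and $\tau=\gamma/3000$. Define

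$$
\ell_j=\frac{2^{h_j}}{(h_j+1)^2},\qquad \Lambda_j=12(h_j+1)^2,\qquad \alpha_j=\frac{2\Lambda_j}{\gamma},\qquad W_i=\sum_{j\le i}\ell_j .
$$

Using (T4) and $(h+1)^4/2^h\le41$, we get

$$
\ell_j\ge\tfrac49,\qquad 3\tau\alpha_j\le\ell_j,\qquad \sum_{j\in S(i)}\alpha_j^2\le\tfrac12. \tag{3}
$$

The sum of $\ell$ over a subtree of height $h$ is $2^h\sum_{l\le h}(l+1)^{-2}\le2^{h+1}$. Also $\ell_i\le2^{h_{i-1}}$ for $i>1$, because $i$ is either a leaf or the parent of $i-1$.

For $z\in\mathbb R^M$ and $s\ge0$, define the *pieces*

$$
p_i(z,s)=-4W_i-\gamma s+\min\{(2\ell_i-z_i)_+,\,3\ell_i\}+\sum_{j\in S(i)}\Lambda_j(\ell_j+\alpha_js-z_j)_+ .
$$

We call the third term the *guide* and the terms of the final sum the *keys*. Let $\bar p_i\ge p_i$ be obtained by replacing the guide by $3\ell_i$. Both $p_i$ and $\bar p_i$ are nonincreasing in each $z_j$. By (3), their slopes in $s$ lie in $[-\gamma,-\gamma/2]$.

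For $0\le k\le M$, let

$$
Y_k=\{y:\ \|y\|\le1,\ |\langle u_j,y\rangle|\le\eta\text{ for }j\le k\},\qquad s_k(x)=\max_{y\in Y_k}\langle y,x\rangle,
$$

$$
d_k(x)=\Big(\sum_{j\le k}\big(-\langle u_j,x\rangle-\eta\|x\|\big)_+^2\Big)^{1/2}.
$$

Each $s_k$ is a 1-Lipschitz norm, a robust version of the distance to the span of $u_1,\dots,u_k$. The $s_k$ decrease with $k$, and the $d_k$ increase.

Put $\beta=4W_M+3\gamma\tau+1$. The level-$k$ instance has $f=0$ and

$$
r_1^k(x)=d_k(x)+\max\Big\{-\beta,\ \min_{i\le k}p_i\big(U^\top x,s_k(x)\big)\Big\},
$$

$$
r_2^k(x)=4\gamma\big(s_k(x)+(\|x\|-R)_+\big).
$$

We omit the level when $k=M$. We choose $R$ sufficiently large and then $\eta$ sufficiently small, both depending only on $M$ and $\gamma$.

By (3), $\sum_{j\in S(i)}\Lambda_j^2\le\gamma^2/8$. So $r_1$ has Lipschitz constant at most $2+(1+\gamma/\sqrt8)+\gamma\le2\gamma$. The function $r_2$ is convex, nonnegative and $8\gamma$-Lipschitz. Since $r_1(0)\le0=r_2(0)$,

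$$
F(0)-\inf F\le\beta\le5M+3\gamma\tau. \tag{4}
$$

Informally, piece $i$ pushes $z_i$ upward until piece $i+1$ takes over. The keys prevent skipping pieces, and the tree keeps their number logarithmic. The term $-\gamma s$ makes leaving the range of $U$ more profitable than acquiring an unknown key, which defeats global minimization of $r_1+q$. The function $r_2$ forbids such departures at critical pairs.

### 4.2 An exact minimization reveals at most one direction

Fix $k\le M-4$ and define

$$
\bar r(x)=d_k(x)+\max\Big\{-\beta,\ \min_{i\le k+1}\bar p_i\big(U^\top x,s_k(x)\big)\Big\}.
$$

This function depends only on $u_1,\dots,u_k$.

**Lemma 6.** For every $x$, we have $r_1(x)\ge\min\{r_1^{k+1}(x),\bar r(x)\}$.

*Proof.* Write $z=U^\top x$ and $s=s(x)$, and let $i$ minimize $p_i(z,s)$. If $i\le k+1$, then $r_1(x)\ge r_1^{k+1}(x)$, because $s\le s_{k+1}(x)$ and $d\ge d_{k+1}$.

Suppose $i\ge k+2$. The set $J=\{j\in S(i):j>k\}$ contains $i-1$. Let $i'$ be the first node of the subtree of $\min J$. By (T1) and (T3), $i'\le k+1$ and $S(i')=S(i)\setminus J$. Moreover,

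$$
4(W_i-W_{i'-1})\le4\Big(\ell_i+\sum_{j\in J}2^{h_j+1}\Big)\le12\sum_{j\in J}2^{h_j}=\sum_{j\in J}\Lambda_j\ell_j .
$$

Drop the guide of $p_i$ and use $(t)_+\ge t$ in the keys indexed by $J$. This gives

$$
p_i(z,s)\ge\bar p_{i'}(z,s)-\frac\gamma2\sum_{j\in J}\alpha_j(z_j-\alpha_js). \tag{5}
$$

Let $y\in Y_M$ attain $s(x)$. Put $\bar\alpha=\sum_{j\in J}\alpha_j^2\le1/2$ and $y'=(1-\bar\alpha)y+\sum_{j\in J}\alpha_ju_j$. If $\eta\le\min_j\alpha_j/4$, then

$$
\|y'\|^2\le(1-\bar\alpha)^2+\bar\alpha+2\eta\sum_{j\in J}\alpha_j\le1.
$$

Since $J$ contains only indices above $k$, it follows that $y'\in Y_k$. Therefore

$$
s_k(x)-s\ge\langle y',x\rangle-s=\sum_{j\in J}\alpha_j(z_j-\alpha_js).
$$

Now $s_k(x)\ge s$, and $\bar p_{i'}$ has slope at most $-\gamma/2$ in $s$. So (5) gives $p_i(z,s)\ge\bar p_{i'}(z,s_k(x))$. Together with $d\ge d_k$, this proves $r_1(x)\ge\bar r(x)$. ∎

**Verification of (H1).** Call $x$ *$j$-good* if $x$ and some maximizer defining $s_j(x)$ are both $j$-generic. That maximizer then belongs to $Y_M$. Hence $s_l(x)=s(x)$ and $d_l(x)=d(x)$ for all $l\ge j$. A point determined by $u_1,\dots,u_j$ is $j$-good with conditional probability at least $1-2\zeta$. From the definitions,

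$$
r_1\le r_1^{k+1}\ \text{ at $(k+1)$-good points},\qquad r_1\le r_1^{k+1}\le\bar r\ \text{ at $k$-good points}. \tag{6}
$$

*Query (O2), block 1.* Let $\tilde x$ be the level-$(k+1)$ answer. Choose a minimizer $\bar x$ of $\bar r+q$ as a function of $u_1,\dots,u_k$. With probability at least $1-4\zeta$, $\tilde x$ is $(k+1)$-good and $\bar x$ is $k$-good. Then (6) gives

$$
(r_1+q)(\tilde x)\le\min(r_1^{k+1}+q)\le(r_1^{k+1}+q)(\bar x)\le\min(\bar r+q).
$$

By Lemma 6, $\tilde x$ is a global minimizer of $r_1+q$.

*Query (O2), block 2.* Let $\tilde x$ be the level-$(k+1)$ answer. By the convex sum rule, there is $y\in\partial s_{k+1}(\tilde x)$, determined by $u_1,\dots,u_{k+1}$, such that $\tilde x$ minimizes

$$
4\gamma\big(\langle y,\cdot\rangle+(\|\cdot\|-R)_+\big)+q .
$$

With probability at least $1-\zeta$, we have $y\in Y_M$. The displayed function is then a minorant of $r_2+q$ with equality at $\tilde x$, so the answer is correct.

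*Other queries.* Since $f=0$, (O3) is a case of (O2). For (O1), both queried blocks are $k$-good with probability at least $1-4\zeta$. The level-$(k+1)$ values are then correct, by (6) and Lemma 6. ∎

### 4.3 Critical pairs occur only at the end

**Lemma 7.** Every critical pair satisfies $\|x_1\|\le2R$ and $\langle u_M,x_1\rangle\ge2\ell_M$. In particular, (H2) holds for small $\eta$.

*Proof.* Write $g_2=4\gamma(y+tx_2)$, where $y\in Y_M$ attains $s(x_2)$, $t\ge0$, and $tx_2$ is a subgradient of $(\|\cdot\|-R)_+$. We have $\langle y,x_2\rangle\ge0$ and $\|g_2\|\le2\gamma+1/10<4\gamma$. Thus $\|y\|<1$ and $t\|x_2\|<1$.

The first inequality forces $x_2\in\operatorname{range}U$, since otherwise $y$ could be improved in a direction orthogonal to that range. The second forces $\|x_2\|\le R$, and we may take $t\le1/R$. Hence $s(x_2)\le\eta\sqrt MR\le\tau$, and

$$
\|x_1\|\le2R,\qquad s(x_1)\le3\tau,\qquad \alpha_js(x_1)\le\ell_j .
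$$

In particular, the floor $-\beta$ is inactive near $x_1$.

Put $z=U^\top x_1$ and suppose that $z_M<2\ell_M$. Near $x_1$, the function $r_1$ is the composition of $x\mapsto(U^\top x,s(x),\eta\|x\|)$ with

$$
V(z',s',v')=\|(-z'-v'\mathbf 1)_+\|+\min_ip_i(z',s').
$$

**Claim.** There is $\xi\ge0$ with $\|\xi\|\le3$, supported where $z_j\le2\ell_j$, such that $V$ decreases at rate at least $3/4$ in direction $(\xi,0,0)$ throughout a neighborhood of $(z,s(x_1),\eta\|x_1\|)$.

The claim yields a contradiction. Since $s(U\xi)\le3\eta\sqrt M$, the definition of the Clarke directional derivative gives

$$
\langle g_1,U\xi\rangle\le-\tfrac34+3(\gamma+1)\eta\sqrt M .
$$

The support condition and $\ell_j\le M$ give

$$
\langle g_2,U\xi\rangle\le12\gamma\sqrt M\Big(\eta+\frac{2M+2\tau}{R}\Big).
$$

For large $R$ and small $\eta$, the sum is at most $-1/2$. By (1), it is at least $-3/10$.

*Proof of the claim.* If $d(x_1)>0$, take $\xi=(-z-\eta\|x_1\|\mathbf 1)_+/d(x_1)$. The first term of $V$ is continuously differentiable nearby, with derivative $-1$ along $\xi$ at the base point. The second term is nonincreasing along $\xi$. This proves the claim in this case.

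Suppose $d(x_1)=0$. Then $z_j\ge-2\eta R>-\ell_j$ for every $j$, so no guide reaches its cap. Call a guide or key *open* if it is strictly positive. An open term with index $j$ has $z_j<2\ell_j$. Let $\pi_i$ be the sum of the guide and keys of piece $i$. Call $i$ *active* if it attains the minimum in $V$, and let $i_0$ be the least active index.

Piece $i_0$ has an open term. For $i_0=M$, this is our assumption on $z_M$. For $i_0<M$, if $\pi_{i_0}=0$, then (T2) gives $\pi_{i_0+1}\le3\ell_{i_0+1}$, so $p_{i_0+1}<p_{i_0}$, which is impossible. Let $j_0$ be the index of an open term of piece $i_0$.

Any other active $i$ has $\pi_i\ge4(W_i-W_{i_0})$. Its guide is at most $3\ell_i\le3(W_i-W_{i_0})$. So its keys sum to at least

$$
W_i-W_{i_0}\ge\tfrac49(i-i_0).
$$

Let $j(i)$ index an open key of greatest height, and call that height $h$. A key $j$ is at most $3\Lambda_j\ell_j=36\cdot2^{h_j}$. By (T4), the keys sum to at most $144\cdot2^h$. Thus $i-i_0\le324\cdot2^h$, and by (T4) again,

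$$
i_0-2\cdot2^h\le j(i)\le i_0+324\cdot2^h .
$$

Nodes of height $h$ are at least $2^h$ apart. So the set $Z$ of all the indices $j(i)$ has at most $327$ nodes of each height. With $e_j$ the standard basis vectors, take

$$
\xi=e_{j_0}+\sum_{j\in Z}\frac{e_j}{\Lambda_j},\qquad \|\xi\|\le1+\Big(\frac{327}{144}\sum_{h\ge0}(h+1)^{-4}\Big)^{1/2}<3 .
$$

Every active piece has an open term that decreases at rate at least $1$ along $\xi$, and none of its terms increases. In a small neighborhood, open terms stay open and inactive pieces stay inactive. The first term of $V$ does not increase along $\xi$. This proves the claim and the lemma. ∎

### 4.4 Scaling

Use (2) with $\gamma=\Gamma/(10\mu)$. The rescaled objective has Lipschitz constant at most $10\mu\gamma=\Gamma\le G$. Also,

$$
\mu\omega=30000\,\mu^2/\rho,\qquad \mu\omega\gamma\tau=\Gamma\delta/10\le\Delta/10 .
$$

Choose the largest $K$ with $M\le\Delta/(10\mu\omega)$. Since $\rho\Delta\ge\Gamma^2$, the hypothesis of Theorem 1 with small $c$ ensures $K\ge2$ and $\gamma\ge48(K+1)^{5/2}$.

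By (4), the rescaled gap is at most $\Delta$. Finally, $M=\Theta(\rho\Delta/\epsilon^2)$, so Lemma 5 proves Theorem 1. ∎

## 5. Convex terms: proof of Theorem 2

### 5.1 Construction

Take an integer $T$ and positive numbers $\gamma,\tau$ satisfying

$$
\gamma\ge240^2\tau,\qquad 1\le\gamma\tau\le T,\qquad \gamma\ge L_0\sqrt T, \tag{7}
$$

where $L_0$ is an absolute constant specified below. Let $n$ be the largest odd integer at most $\sqrt{\gamma/\tau}/240$. Put $D=\sqrt{\gamma\tau}$ and $M=T(n+2)$, and fix any $R\ge20\sqrt T+180D^2$. Then

$$
1\le D\le\sqrt T,\qquad 240nD\le\gamma,\qquad 28n\tau\le D. \tag{8}
$$

We choose $\eta$ last, sufficiently small in terms of these parameters.

**Paths.** Divide $z\in\mathbb R^M$ into $T$ consecutive groups

$$
z^{(i)}=(a_i,z_{i,1},\dots,z_{i,n},b_i).
$$

For each group, let $Bz$ list the $n+1$ consecutive differences of

$$
(a_i/\sqrt n,\ z_{i,1},\dots,z_{i,n},\ b_i/\sqrt n).
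$$

Number these *edges* $0,\dots,n$ within each group. Let $E_1$ contain the odd edges and $E_2$ the even edges, with corresponding submatrices $B_1,B_2$. The rows of each submatrix have disjoint supports, so $\|B_l\|\le\sqrt2$.

Call the remaining consecutive coordinate pairs $(b_{i-1},a_i)$ *links*. Since $n$ is odd, any three successive pairs $(j,j+1)$ include an edge of $E_1$ and an edge of $E_2$.

Let $v_i$ be the unit vector $(1,n^{-1/2},\dots,n^{-1/2},1)/\sqrt3$ supported on group $i$. Telescoping and Cauchy–Schwarz in each group give

$$
\Big\|z-\sqrt3\sum_ib_iv_i\Big\|^2\le2n(n+1)\|Bz\|^2\le4n^2\|Bz\|^2. \tag{9}
$$

Thus the $v_i$ form an orthonormal basis of $\ker B$, the matrix $B$ has full row rank, and $\|B^\top y\|\ge\|y\|/(2n)$ for all $y$.

**The nonsmooth terms.** For $l=1,2$, define the norm

$$
\nu_l(x)=\gamma\Big(\sum_{e\in E_l}\max\{|(BU^\top x)_e|,\,2\eta\|x\|\}^2\Big)^{1/2}.
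$$

Set

$$
r_1(x)=\nu_1(x)+6\gamma(\|x\|-R)_+,\qquad r_2(x)=\nu_2(x).
$$

With $\theta=2\gamma\eta\sqrt M$, we have

$$
\gamma\|B_lU^\top x\|\le\nu_l(x)\le\gamma\|B_lU^\top x\|+\theta\|x\|. \tag{10}
$$

In particular, $\nu_l$ is $2\gamma$-Lipschitz.

**The smooth term.** Fix smooth scalar functions with these properties.

- $\Psi$ is nondecreasing, equals $0$ on $(-\infty,1/2]$, and equals $1$ on $[1,\infty)$.
- $0\le\Phi\le6$ and $0\le\Phi'\le1$, with $\Phi'=1$ on $[-2,2]$ and $\Phi'=0$ outside $[-3,3]$.
- $\Xi=0$ on $[-1,\infty)$ and $-1\le\Xi'\le0$, with $\Xi'=-1$ on $(-\infty,-2]$.
- $H(t)=t$ on $[0,1]$ and $0\le H'\le1$, with $H'=0$ on $[2,\infty)$.
- $0\le\chi\le1$, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

Define also

$$
\varphi(a,b)=\begin{cases}
a^2/2,& b\le0\le a,\\
a^2/2-b^2,& 0\le b\le a/2,\\
(a-b)^2,& 0\le a/2\le b\le a,\\
0,&\text{otherwise.}
\end{cases}
$$

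Its gradient is continuous and piecewise linear. Checking each region gives

$$
0\le\varphi(a,b)\le(a-b)^2,\qquad \|\nabla\varphi\|^2\le8\varphi. \tag{11}
$$

With the convention $b_0=1$, put

$$
f_1(z)=\sum_{i=1}^T\big[\Xi(a_i)-\Psi(b_{i-1})\Phi(a_i)\big],\qquad \mathcal E(z)=\sum_{i=1}^T\varphi(a_i-1,b_i-1),
$$

$$
f_2(z)=D^2H\big(\mathcal E(z)/D^2\big),\qquad f(x)=\chi(\|x\|/R)\,(f_1-f_2)(U^\top x).
$$

The function $f_1$ is a chain in the style of [10]. On its own, it would let an algorithm move $a_i$ into a flat region while $b_i$ stays at zero, within the allowed infeasibility. The term $-f_2$ keeps pushing $a_i$ in exactly this situation, and it vanishes on $\ker B$.

The function $f_1$ is a sum over disjoint sets of at most two coordinates. Its gradient is therefore $O(1)$-Lipschitz and has norm $O(\sqrt T)$. By (11), $\|\nabla\mathcal E\|^2\le8\mathcal E$. Hence $\nabla f_2$ is $O(1)$-Lipschitz, and

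$$
0\le f_2\le2D^2,\qquad \|\nabla f_2\|\le4D .
$$

For $\|z\|\le2R$, we have $|f_1-f_2|=O(R\sqrt T)$. The first two derivatives of the cutoff are $O(1/R)$ and $O(1/R^2)$, and $R\ge\sqrt T$. So there is an absolute constant $L_0$ such that $\nabla f$ is $L_0$-Lipschitz and $\|\nabla f\|\le L_0\sqrt T$. This is the constant in (7).

It follows that $F$ is $10\gamma$-Lipschitz. Since $f(0)\le0$ and $f\ge-8T$, we also have $F(0)-\inf F\le8T$.

### 5.2 Verification of (H1)

Define $f^j$ by replacing the coordinates of $U^\top x$ after the $j$-th by zero. Its gradient is also $L_0$-Lipschitz. Define $r_l^j$ by replacing the maximum in $\nu_l$ by $2\eta\|x\|$ for each edge not contained in $\{1,\dots,j\}$. Then $r_l^j$ is convex and $r_l^j\le r_l$.

Let $x$ be $j$-generic, with $j\ge1$. We use two observations.

**(a)** If $(j,j+1)\notin E_l$, or if $x$ is $(j-1)$-generic, then $r_l^j(x)=r_l(x)$. Indeed, each modified edge has $|(BU^\top x)_e|\le2\eta\|x\|$.

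**(b)** If $(j,j+1)$ is not a link, or if $x$ is $(j-1)$-generic, then $f^j=f$ near $x$. For $\|x\|>2R$, both vanish nearby. Otherwise all discarded coordinates have absolute value less than $1/2$. If $a_i$ is discarded, then also $|b_{i-1}|<1/2$, and every term involving $a_i$ vanishes in both functions. If $b_i$ is discarded, then $\Psi(b_i)=0$ and $\varphi(a_i-1,b_i-1)=(a_i-1)_+^2/2$ in both functions.

For (O1), both queried blocks are $k$-generic with probability at least $1-2\zeta$. The level-$(k+1)$ answer is then correct by (a) and (b).

For (O2) or (O3) on block $l$, choose $j\in\{k+1,k+2,k+3\}$ with $(j,j+1)\in E_{3-l}$. The level-$j$ answer $\tilde x$ is $j$-generic with probability at least $1-\zeta$. In that event, (a), (b) and $r_l^j\le r_l$ give

$$
\partial(r_l^j+q)(\tilde x)\subseteq\partial(r_l+q)(\tilde x),\qquad \nabla f^j(\tilde x)=\nabla f(\tilde x).
$$

So $\tilde x$ is stationary for the full subproblem. That subproblem is convex, so the answer is correct. ∎

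### 5.3 Verification of (H2)

**Lemma 8.** If $(x_1,x_2)$ is critical and $z=U^\top x_1$, then $\|x_1\|\le R$ and $b_T\ge1$. In particular, (H2) holds when $\eta R<1$.

*Proof.* If $\|x_1\|>R$, the radial term of $r_1$ has gradient $6\gamma x_1/\|x_1\|$. All other terms in (1) have total norm at most $5\gamma$, which contradicts (1). Hence $\|x_1\|\le R$. The radial subgradient is $tx_1$, where $t\ge0$ and $t=0$ unless $\|x_1\|=R$.

By (10), the subgradient of $\nu_l$ at $x_l$ equals $\gamma UB_l^\top y_l$, with $\|y_l\|\le1$, plus a vector of norm at most $\theta$. Its inner product with $x_l$ is $\nu_l(x_l)$. For small $\eta$, this gives

$$
\langle y_l,B_lU^\top x_l\rangle\ge\|B_lU^\top x_l\|-\tau/2 .
$$

Combine $y_1,y_2$ into a vector $y$ indexed by all edges. Since $\|B_2U^\top(x_1-x_2)\|\le3\tau$,

$$
\langle y,Bz\rangle\ge\|Bz\|-7\tau. \tag{12}
$$

Put $w=-\nabla f_1(z)$. This vector is nonnegative, and it is supported on those coordinates $a_i,b_i$ whose values are at most $3$. For small $\eta$, condition (1) becomes

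$$
U\big(-w-\nabla f_2(z)+\gamma B^\top y\big)+tx_1=\xi,\qquad \|\xi\|\le\tfrac14. \tag{13}
$$

*Step 1: bounds on $w$ and $t$.* The sign and support of $w$ give $\sum_i\langle v_i,w\rangle^2\ge\|w\|^2/3$. Projecting (13) onto the span of the $Uv_i$ eliminates $y$, so

$$
\|w\|\le\sqrt3\,(4D+tR+\tfrac14)\le10D+2tR .
$$

Next, take the inner product of (13) with $x_1$. Using (12) and $\langle w,z\rangle\le3\sqrt{2T}\|w\|$, we get

$$
tR^2\le R/4+3\sqrt{2T}\|w\|+4DR+7\gamma\tau .
$$

By the choice of $R$, this implies $tR\le5D+\|w\|/4$. The two bounds together give

$$
tR\le15D,\qquad \|w\|\le40D .
$$

*Step 2: $z$ is close to $\ker B$.* From (13),

$$
\frac{\gamma\|y\|}{2n}\le\gamma\|B^\top y\|\le40D+4D+15D+\tfrac14\le60D .
$$

By (8), $\|y\|\le1/2$. Then (12) gives $\|Bz\|\le14\tau$. By (8) and (9),

$$
\Big\|z-\sqrt3\sum_ib_iv_i\Big\|\le D .
$$

In particular,

$$
\mathcal E(z)\le\sum_i(a_i-b_i)^2\le D^2,\qquad \langle v_i,z\rangle\le\sqrt3\,b_i+D .
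$$

The first inequality shows that $\nabla f_2(z)=\nabla\mathcal E(z)$.

*Step 3: the first unfinished group.* Suppose $b_T<1$, and let $i$ be the first index with $b_i<1$. Then $\Psi(b_{i-1})=1$, and locally $\varphi(a_i-1,b_i-1)=(a_i-1)_+^2/2$. Thus

$$
\sqrt3\,\langle v_i,w+\nabla f_2(z)\rangle\ge-\Xi'(a_i)+\Phi'(a_i)+(a_i-1)_+\ge1 .
$$

The three nonnegative terms cover the cases $a_i\le-2$, $|a_i|\le2$ and $a_i\ge2$, respectively. On the other hand, (13) gives

$$
\langle v_i,w+\nabla f_2(z)\rangle\le t\langle v_i,z\rangle+\tfrac14\le\frac{45D^2}{R}+\tfrac14\le\tfrac12<\frac1{\sqrt3}.
$$

This is a contradiction. ∎

### 5.4 Scaling

Use (2) with

$$
\omega=\frac{L_0\mu}{L},\qquad \gamma=\frac{\Gamma}{10\mu},\qquad T=\Big\lfloor\min\Big\{\frac{\gamma^2}{L_0^2},\frac{\Delta}{8\mu\omega}\Big\}\Big\rfloor .
$$

Then

$$
\frac\gamma\tau=\frac{L_0\rho}{10L},\qquad \gamma\tau=\frac{\Gamma\delta}{10\mu\omega}=\frac{L\Gamma\delta}{10L_0\mu^2}.
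$$

The hypotheses of Theorem 2 make both quantities larger than any prescribed absolute constant. Since $\Gamma\delta\le\Delta$, both entries of the minimum defining $T$ are at least $\frac54\gamma\tau\ge\gamma\tau+1$. So (7) holds.

The rescaled instance has an $L$-Lipschitz gradient $\nabla f$, a $\Gamma$-Lipschitz objective, and gap at most $\Delta$. Its chain length satisfies

$$
M\ge nT\ge c\sqrt{\rho/L}\ \frac{\min\{\Gamma^2,L\Delta\}}{\epsilon^2}.
$$

Because $\Delta^2/\delta^2\ge\rho\Delta\ge L\Delta$, the minimum equals $\min\{G^2,L\Delta\}$. Lemma 5 proves Theorem 2. ∎

**Proof of Corollary 4.** Use the instance above with tolerances $(6\epsilon,\epsilon)$. We have

$$
\omega(20\sqrt T+180D^2)=O\big(\sqrt{\Delta/L}+G\big).
$$

So we may choose $R$ such that $R_*=\omega R\ge1$ is independent of $\epsilon$. Let $X$ be the ball of radius $3R_*$. Its indicator can be absorbed into $q$, so the oracle gains no power.

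Work in rescaled units and put $g=\nabla f(x_1)+g_1+g_2$. Under either stationarity criterion, the variational inequality in each block holds with error at most $6R_*\epsilon$. Adding the two gives

$$
\langle g,v\rangle\ge-12R_*\epsilon\qquad\text{whenever }x_1+v,\ x_2+v\in X .
$$

For small $\epsilon$, the choice $v=-x_1$ is admissible. If $\|x_1\|>R_*$, the radial term gives $\langle g,x_1\rangle\ge GR_*/10$, a contradiction for small $\epsilon$.

Hence $\|x_1\|\le R_*$, and every $v$ with $\|v\|\le R_*$ is admissible. Thus $\|g\|\le12\epsilon$, and the pair is critical in normalized units. Lemma 5 applies. ∎

## 6. Upper bounds: proof of Theorem 3

We follow the standard penalty approach; compare [2, 3]. Let

$$
P(x)=F(x)+\rho\|Ax-b\|^2 .
$$

It suffices to find $x$ with

$$
P(x)\le P(x^0),\qquad \operatorname{dist}(0,\partial P(x))\le\epsilon. \tag{14}
$$

Indeed, $\lambda=2\rho(b-Ax)$ then satisfies the stationarity condition. For feasibility, there are three cases.

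- If $\Gamma=\Delta/\delta$, then $\rho\|Ax-b\|^2\le\Delta$, so $\|Ax-b\|\le\delta$.
- If $\Gamma=G$ and $\epsilon\le G\sigma_{\min}(A)$, then $\|\lambda\|\le2G$, so again $\|Ax-b\|\le\delta$.
- If $\Gamma=G$ and $\epsilon>G\sigma_{\min}(A)$, then $x^0$ is already $(\epsilon,\delta)$-KKT with multiplier zero, and we return it instead.

**General terms.** The smooth part of $P$ has an $L'$-Lipschitz gradient, with $L'=3\rho$. A proximal gradient step of size $1/(2L')$ separates across blocks and satisfies

$$
P(x^+)\le P(x)-\tfrac{L'}2\|x^+-x\|^2,\qquad \operatorname{dist}(0,\partial P(x^+))\le3L'\|x^+-x\|.
$$

Among the first $\lceil18L'\Delta/\epsilon^2\rceil$ steps from $x^0$, the shortest one therefore ends at a point satisfying (14).

**Convex or weakly convex terms.** For a center $w$, the function $P_w=P+\frac{3L}2\|\cdot-w\|^2$ is $L$-strongly convex. Denote its minimizer by $w^*$. It is the sum of a convex function with $5\rho$-Lipschitz gradient and the convex separable function $\sum_ir_i+\frac L2\|\cdot-w\|^2$.

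By the FISTA bound [15, Theorem 4.4], $t$ accelerated proximal gradient steps from $x$ give objective error at most $10\rho\|x-w^*\|^2/(t+1)^2$. Call $\lceil\sqrt{80\rho/L}\,\rceil$ such steps a *round*. A round has error at most $\frac L8\|x-w^*\|^2$, so it at least halves the distance to $w^*$.

Set $w_0=x^0$, and obtain $w_{k+1}$ by one round on $P_{w_k}$ started at $w_k$. Strong convexity gives

$$
P(w_k)-P(w_{k+1})\ge P_{w_k}(w_k)-P_{w_k}(w_{k+1})\ge\tfrac{3L}8\|w_k-w_k^*\|^2 .
$$

After $\lceil96L\Delta/\epsilon^2\rceil$ rounds, let $w$ be the center with the smallest decrease. Then $\|w-w^*\|\le\epsilon/(6L)$.

Now run $\lceil\log_2(8\rho/L)\rceil$ successive rounds on this fixed $P_w$, starting at $w$. They yield $x$ with $P_w(x)\le P_w(w)$ and $\|x-w^*\|\le\epsilon/(48\rho)$.

Finally, take one proximal gradient step of size $1/(5\rho)$ on $P_w$, obtaining $x^+$. This increases neither $P_w$ nor the distance to $w^*$. Hence $P(x^+)\le P(w)\le P(x^0)$, and

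$$
\operatorname{dist}(0,\partial P(x^+))\le10\rho\|x^+-x\|+3L\|x^+-w\|\le23\rho\|x-w^*\|+\epsilon/2\le\epsilon .
$$

This proves (14) within the stated number of iterations. ∎
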